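\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rc}{\mathcal{R}}

\begin{document}

\title[Comparison principle and uniqueness for the dam problem]{Comparison principle and uniqueness for the dam problem in heterogeneous media with a nonlinear Darcy law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $L^1$-contraction estimate, a comparison principle and the uniqueness of weak solutions for the incompressible evolution dam problem in a heterogeneous medium occupying an arbitrary bounded Lipschitz domain. The Darcy law may be nonlinear, the permeability may be discontinuous, the reservoir levels may move, and the impervious boundary may have any orientation. As an application, we show that the steady dam problem with a power law has at most one solution up to pools in every dimension.
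\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent We study the uniqueness of weak solutions to the evolution dam problem
\begin{align}\label{eq:dam}
\begin{gathered}
\partial_t(n\chi)-\nabla\cdot\big(\chi A(x,\nabla p+e)\big)=0\quad\text{in }\Omega_T:=\Omega\times(0,T),
\\
p\geq 0,\qquad 0\leq\chi\leq 1,\qquad p(1-\chi)=0 .
\end{gathered}
\end{align}
The porous medium $\Omega\subset\R^N$, $N\geq 2$, is a bounded Lipschitz domain. We write $x=(y,z)\in\R^{N-1}\times\R$, and $e=(0,\dots,0,1)$ points upwards. The unknowns are the pressure $p$ and the saturation $\chi$. One part of $\partial\Omega$ is impervious. The rest is in contact with reservoirs, where the pressure is prescribed, or with the air, where the pressure vanishes and water may leave but not enter.

The Darcy law is given by a Carath\'eodory vector field $A$ such that, for some $q\in(1,\infty)$ and $\Lambda\geq 1$,
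\begin{gather}
\label{cond:growth} |A(x,\xi)|\leq\Lambda(1+|\xi|)^{q-1},\qquad A(x,\xi)\cdot\xi\geq\Lambda^{-1}|\xi|^q-\Lambda,
\\
\label{cond:mono} (A(x,\xi)-A(x,\eta))\cdot(\xi-\eta)\geq 0 .
\end{gather}
The porosity $n=n(x)$ is measurable, with $\Lambda^{-1}\leq n\leq\Lambda$. Regularity in $x$ is required only for the single field $A(\cdot,e)$, which governs the flow in the unsaturated region. We assume that
\begin{gather}
\label{cond:dir} A(x,e)=k(x)\,\big(b(y,z),1\big),\qquad \Lambda^{-1}\leq k\leq\Lambda,
\\
\label{cond:div} \nabla\cdot A(\cdot,e)\ \text{ is a finite signed measure on }\Omega,
\end{gather}
where $b:\R^N\to\R^{N-1}$ is bounded, measurable, and Lipschitz in $y$ uniformly in $z$.

These two conditions hold whenever $A(\cdot,e)$ is Lipschitz and $A(x,e)\cdot e$ has a positive lower bound. They also hold in the model case
\begin{align}\label{eq:model}
A(x,\xi)=k(x)|\xi|^{q-2}\xi,\qquad \Lambda^{-1}\leq k\leq\Lambda,\qquad \partial_zk\text{ a finite measure}.
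\end{align}
This includes every dam built from finitely many isotropic materials which occupy sets of finite perimeter.

We obtain two results. The first is a comparison principle for \eqref{eq:dam}, which gives uniqueness for heterogeneous dams of general shape. The second states that, for laws such as \eqref{eq:model}, two steady solutions can differ only by pools of water at rest.

The mathematical theory of the dam problem began with the work of Baiocchi \cite{Ba} on rectangular dams. The weak formulation for general domains is due to Alt \cite{Alt} and to Brezis, Kinderlehrer and Stampacchia \cite{BKS}. For the evolution problem, existence was proved by Gilardi \cite{Gi} for the linear law and by Lyaghfouri \cite{Ly} for nonlinear laws, including heterogeneous ones. Uniqueness was obtained for rectangular homogeneous dams by DiBenedetto and Friedman \cite{DF}. Carrillo \cite{Ca} proved it for homogeneous dams of general shape, provided that the outer normal satisfies $\nu\cdot e\leq 0$ on the impervious boundary. His proof doubles all the variables, and it was extended to homogeneous nonlinear laws in \cite{Ly}.

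For heterogeneous dams of general shape, uniqueness has to our knowledge remained open, even for smooth linear laws. Lyaghfouri and Zaouche \cite{LZ} point out that it is unclear whether the method of \cite{Ca} applies. They prove uniqueness for rectangular dams which stay wet near the bottom and dry near the top. Models with a purely vertical flux and a horizontal bottom are treated in \cite{Za,BZB}. For the related Hele-Shaw flow with drift, Igbida \cite{Ig} proved an $L^1$-comparison principle. There the elliptic operator is the Laplacian, the boundary data vanish, and the drift is a Sobolev field which is tangent to the impervious boundary and points outwards elsewhere. Gravity does not satisfy this last condition. Unlike \cite{DF,Ca}, we consider only incompressible fluids.

For the steady problem with the linear law, uniqueness up to pools goes back to Alt and Gilardi \cite{AG} and to Carrillo and Chipot \cite{CC}. For nonlinear laws, Carrillo and Lyaghfouri \cite{CL} proved the uniqueness of the reservoirs-connected solution in dimension two. In higher dimensions they obtained a unique minimal solution. Our second result removes the restriction on the dimension for power laws.

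The difficulty in \eqref{eq:dam} is the following. Doubling the space variable forces one to compare the Darcy law at different points. Doubling only the time variable, as in Otto's method \cite{Ot}, avoids this, but needs a gravity term that depends continuously on $p$. We instead show that $k\chi$ has bounded variation along the paths of freely falling water, so that the transport part of the equation is a measure. The chain rule for this measure can then be matched with a Kato inequality for the elliptic part, and the Darcy law is never translated. Two facts make the matching possible. Where the pressure is positive, both one-sided limits of $\chi$ along a path within the dam equal one (Lemma \ref{lem:wet}). Moreover, up to a null set, no water seeps out through an upward-facing boundary below which the medium is unsaturated (Lemma \ref{lem:seepage}).

\section{Setting and main results}
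Let $\Gamma\subset\partial\Omega$ be the pervious boundary, a nonempty relatively open set, and put $\Sigma:=\Gamma\times(0,T)$. A \emph{boundary datum} is a continuous function $\varphi:\Sigma\to[0,\infty)$. The part of $\Sigma$ covered by the reservoirs is $\Sigma_\varphi:=\{\varphi>0\}$. We always assume that
\begin{align}\label{cond:null}
\text{the relative boundaries of $\Sigma$ and $\Sigma_\varphi$ in $\partial\Omega\times(0,T)$ have zero surface measure.}
\end{align}

If $p$ and $\chi$ satisfy the constraints in \eqref{eq:dam}, then $\nabla p=0$ a.e.\ on $\{\chi<1\}$. The \emph{flux} of the pair can therefore be written in two ways:
\begin{align}\label{def:flux}
F:=\chi A(x,\nabla p+e)=a(x,\nabla p)+\chi A(x,e),\qquad a(x,\xi):=A(x,\xi+e)-A(x,e).
\end{align}
We use the usual notion of solution, see \cite{Gi,Ca,Ly}.

\begin{defin}\label{def:sol}
Let $\varphi$ be a boundary datum and let $\chi^0:\Omega\to[0,1]$ be measurable. A pair $(p,\chi)\in L^q(0,T;W^{1,q}(\Omega))\times L^\infty(\Omega_T)$ is a \emph{solution with data} $(\varphi,\chi^0)$ if:
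\begin{enumerate}
\item $p\geq0$, $0\leq\chi\leq1$ and $p(1-\chi)=0$ a.e.\ in $\Omega_T$.
\item $p=\varphi$ on $\Sigma$ in the sense of traces.
\item For all $\xi\in W^{1,q}(\Omega_T)$ with $\xi\geq 0$ on $\Sigma$, $\xi=0$ on $\Sigma_\varphi$ and $\xi(\cdot,T)=0$,
\begin{align}\label{eq:weak}
\iint_{\Omega_T}F\cdot\nabla\xi-n\chi\,\partial_t\xi\d x\d t\leq\int_\Omega n\chi^0\xi(\cdot,0)\d x.
\end{align}
\end{enumerate}
\end{defin}
If $\xi=0$ on all of $\Sigma$, then $-\xi$ is also admissible and \eqref{eq:weak} is an equality.

\subsection{Comparison principle and uniqueness}
Given two solutions $(p_i,\chi_i)$ with fluxes $F_i$, we set $p_\wedge:=\min\{p_1,p_2\}$ and $\chi_\wedge:=\min\{\chi_1,\chi_2\}$. This pair also satisfies the constraints in \eqref{eq:dam}. Its flux $F_\wedge$ obeys
\begin{align}\label{eq:fluxdiff}
F_1-F_\wedge=\one_{\{p_1>p_2\}}\big(a(x,\nabla p_1)-a(x,\nabla p_2)\big)+(\chi_1-\chi_2)_+A(x,e).
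\end{align}
Our main estimate is a Kato inequality in which the test function is free on all of $\partial\Omega$.

\begin{theo}\label{thm:kato}
Assume \eqref{cond:growth}--\eqref{cond:div} and \eqref{cond:null}. For $i=1,2$ let $(p_i,\chi_i)$ be a solution with data $(\varphi_i,\chi_i^0)$, where $\varphi_1\leq\varphi_2$. Then
\begin{align}\label{eq:kato}
\iint_{\Omega_T}(F_1-F_\wedge)\cdot\nabla\xi-n(\chi_1-\chi_2)_+\partial_t\xi\d x\d t\leq\int_\Omega n(\chi_1^0-\chi_2^0)_+\,\xi(\cdot,0)\d x
\end{align}
for every nonnegative Lipschitz function $\xi$ on $\overline\Omega\times[0,T]$ which vanishes near $t=T$.
\end{theo}

It has the following consequence.

\begin{theo}\label{thm:comparison}
Under the assumptions of Theorem \ref{thm:kato}, for a.e.\ $t\in(0,T)$,
\begin{align}\label{eq:contraction}
\int_\Omega n\,(\chi_1-\chi_2)_+(\cdot,t)\d x\leq\int_\Omega n\,(\chi_1^0-\chi_2^0)_+\d x.
\end{align}
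In particular, $\chi_1^0\leq\chi_2^0$ implies $\chi_1\leq\chi_2$. If \eqref{cond:mono} is strict for $\xi\neq\eta$, it also implies $p_1\leq p_2$, and there is at most one solution with given data.
\end{theo}
\begin{proof}
Test functions depending only on $t$ give \eqref{eq:contraction}. If $\chi^0_1\leq\chi^0_2$, only the first term of \eqref{eq:fluxdiff} remains in \eqref{eq:kato}. By density we may then take $\xi=(p_1-p_2)_+$, and strict monotonicity gives $\nabla(p_1-p_2)_+=0$. Since $\Omega$ is connected and $(p_1-p_2)_+=0$ on $\Sigma$, we conclude that $p_1\leq p_2$.
\end{proof}

\begin{rem}
The regularity of $b$ in \eqref{cond:dir} cannot simply be dropped. Depauw \cite{De} constructed a bounded field $v(y,s)$ on $\R^2\times(0,1)$, with $\nabla_y\cdot v=0$, for which the equation $\partial_s\rho+\nabla_y\cdot(\rho v)=0$ has a nonzero bounded solution with zero initial values. Extend $v$ by zero, and put $\rho=0$ for $s<0$.

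Solutions obtained by smoothing $v$ propagate with finite speed. After multiplying $\rho$ by a wide cut-off function and subtracting such a solution of the resulting inhomogeneous equation, we may thus assume that $\rho$ has bounded support in $y$ and that $|\rho|\leq 1$. Smoothing also gives a solution $\rho_0$ with values in $[0,1]$ and bounded support in $y$ which equals one where $\rho\neq0$.

Now let $b(y,z)=-v(y,-z)$ and $A(x,\xi)=(b\cdot\xi'+\xi_3)(b,1)+(\xi',0)$, where $\xi=(\xi',\xi_3)$. This law is linear, symmetric and uniformly elliptic, and $\nabla\cdot A(\cdot,e)=0$. In a large cube, with $n=1$, $\varphi=0$ and $T=1$, the pairs
\begin{align*}
p=0,\qquad\chi^\pm=\tfrac12\one_{\{0<z+t<1\}}(\rho_0\pm\rho)(y,-z)
\end{align*}
are two different solutions with the same data.
\end{rem}

\subsection{The steady problem}
Let $\varphi\geq 0$ be Lipschitz and independent of time, and put $\Gamma_\varphi:=\Gamma\cap\{\varphi>0\}$. A \emph{steady solution} is a pair $(p,\chi)\in W^{1,q}(\Omega)\times L^\infty(\Omega)$ which satisfies the constraints in \eqref{eq:dam}, the condition $p=\varphi$ on $\Gamma$, and
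\begin{align}\label{eq:steady}
\int_\Omega F\cdot\nabla\xi\d x\leq0\quad\text{for all $\xi\in W^{1,q}(\Omega)$ with $\xi\geq0$ on $\Gamma$ and $\xi=0$ on $\Gamma_\varphi$.}
\end{align}
By \eqref{def:flux}, $p$ solves a quasilinear elliptic equation with $q$-growth. It is therefore continuous on $\Omega\cup\Gamma$, see \cite[Chapter 4]{LU}. A \emph{pool} is a connected component of $\{x\in\Omega\,|\,p(x)>0\}$ on which the head $p+z$ is constant and whose closure does not meet $\Gamma_\varphi$. The solution is \emph{reservoirs-connected} if the closure of every component meets $\Gamma_\varphi$.

\begin{theo}\label{thm:steady}
Assume \eqref{cond:growth}--\eqref{cond:div} and \eqref{cond:null}. Suppose that $A=\nabla_\xi W$, where $W(x,\cdot)$ is strictly convex and positively homogeneous of degree $q$. Then two steady solutions with the same datum $\varphi$ have the same flux, and they coincide a.e.\ outside the union of their pools. In particular, there is at most one steady solution without pools, and at most one reservoirs-connected solution.
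\end{theo}

\section{Preliminaries}
We first simplify the gravity term and then describe the transport operator. The facts about functions of bounded variation and sets of finite perimeter used below can be found in \cite[Chapters 2 and 3]{AFP}. Throughout, $\Theta(r):=\min\{r_+,1\}$ and $S_T:=\R^N\times(0,T)$.

\subsection{Reduction to a vertical gravity term}\label{sec:reduction}
We may assume that $b=0$ for large $|z|$. Let $Y$ solve $\partial_zY=b(Y,z)$ with $Y(y,0)=y$. By Gronwall's inequality, $\Phi(y,z):=(Y(y,z),z)$ is a bi-Lipschitz map of $\R^N$ onto itself, and $D\Phi\, e=(b,1)\circ\Phi$ a.e.

Put $J:=|\det D\Phi|$. We replace $\Omega$ by $\Phi^{-1}(\Omega)$, compose solutions, data and test functions with $\Phi$, and replace $n$, $k$ and $a$ by
\begin{align*}
J\,n\circ\Phi,\qquad J\,k\circ\Phi,\qquad J(D\Phi)^{-1}a\big(\Phi(x),(D\Phi)^{-T}\xi\big).
\end{align*}
The statements \eqref{cond:div}, \eqref{cond:null}, \eqref{eq:weak} and \eqref{eq:kato} are invariant under this change of variables. Until the end of Section \ref{sec:proof} we may therefore assume, with a new $\Lambda$, that
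\begin{align*}
F=a(x,\nabla p)+k\chi e,\qquad \kappa:=|\partial_zk|\ \text{ is a finite measure on }\Omega .
\end{align*}
Here $a$ satisfies \eqref{cond:growth} and \eqref{cond:mono}, and $a(x,0)=0$. By slicing, $\kappa=\kappa_y\d y$, where $\kappa_y$ is the variation measure of $k(y,\cdot)$ on the vertical section of $\Omega$.

The domain is now a bi-Lipschitz image of a Lipschitz domain. The extension and trace theorems remain valid, the surface measure $\Ha:=\mathcal H^{N-1}|_{\partial\Omega}$ is finite, and both $\Omega$ and its complement fill a fixed fraction of every small ball centered on $\partial\Omega$. By Federer's theorem, $\Ha$-a.e.\ point thus belongs to the reduced boundary and has an outer normal $\nu$. We set
\begin{align*}
\partial^\pm\Omega:=\{\pm\,\nu\cdot e>0\},\qquad\omega:=|\nu\cdot e|\,\Ha.
\end{align*}

The area formula gives $\omega(E)=\int\#\big(E\cap(\{y\}\times\R)\big)\d y$ for Borel sets $E\subset\partial\Omega$. In particular, the number $m(y)$ of boundary points on the line $\{y\}\times\R$ is integrable. For a.e.\ $y$, each of these points lies in $\partial^+\Omega$ or in $\partial^-\Omega$. Moving upwards, the line leaves $\Omega$ at the former points and enters it at the latter \cite[Theorem 3.108]{AFP}.

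\subsection{Bounded variation along characteristics}
Let $c$ be a Borel representative of $n/k$, bounded between positive constants and extended by $1$ outside $\Omega$. Define
\begin{align*}
Lv:=\partial_t(cv)-\partial_zv,\qquad K(y,z):=\int_0^zc(y,s)\d s.
\end{align*}
The \emph{characteristic} with label $(y,\tau)\in\R^{N-1}\times\R$ is the curve $z\mapsto(y,z,\tau-K(y,z))$. The restriction of a function $v$ to it is
\begin{align*}
v_{y,\tau}(z):=v(y,z,\tau-K(y,z)).
\end{align*}
The substitution $\tau=t+K(y,z)$ preserves Lebesgue measure. It is bi-Lipschitz in each plane $\{y\}\times\R^2$, but only measurable in $y$. We call a subset of $\R^{N+1}$ \emph{negligible} if the labels of the characteristics meeting it form a null set.

Let $BV_L$ be the class of bounded, compactly supported Borel functions $v$ on $\R^{N+1}$ such that $v_{y,\tau}\in BV(\R)$ for a.e.\ $(y,\tau)$, with a total variation that is integrable in $(y,\tau)$. Outside a negligible set, such a function has essential one-sided limits along the characteristic through each point. We denote the limit from below by $v^\downarrow$ and the limit from above by $v^\uparrow$. Both are Borel functions, being limits of averages.

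\begin{lem}\label{lem:BVL}
Let $v\in BV_L$. Then $Lv$ is a finite measure and $|Lv|$ vanishes on negligible sets. Moreover:
\begin{enumerate}[(i)]
\item\label{BVL1} $Lv=(v^\downarrow-v^\uparrow)\,\omega\otimes\mathrm dt$ on $\partial\Omega\times\R$, and $Lv=c\,(v^\downarrow-v^\uparrow)\d x$ on $\{t=0\}$.
\item\label{BVL2} $v_+\in BV_L$ and $L(v_+)=\gamma\,Lv$ for a Borel function $\gamma$ with values in $[0,1]$. Up to $|Lv|$-null sets, $\gamma=1$ where $v^\downarrow,v^\uparrow\geq0$, and $\gamma=0$ where $v^\downarrow,v^\uparrow\leq0$.
\end{enumerate}
\end{lem}
\begin{proof}
For smooth $\phi$ we have $\phi_{y,\tau}'=(\partial_z\phi-c\,\partial_t\phi)_{y,\tau}$ a.e., and therefore
\begin{align*}
\langle Lv,\phi\rangle=\iint v\,(\partial_z\phi-c\,\partial_t\phi)\d x\d t=-\iint\Big(\int_\R\phi_{y,\tau}\d v_{y,\tau}'\Big)\d y\d\tau.
\end{align*}
This proves the first assertion. Almost every characteristic meets the two sets in \ref{BVL1} in finitely many points, at each of which $-v'_{y,\tau}$ has mass $v^\downarrow-v^\uparrow$. Now \ref{BVL1} follows from the formula for $\omega$ and from $\mathrm d\tau=c\d z$ on $\{t=0\}$.

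Part \ref{BVL2} is the chain rule in $BV(\R)$. We take $\gamma=\big((v^\downarrow)_+-(v^\uparrow)_+\big)/(v^\downarrow-v^\uparrow)$ where the two limits differ, and $\gamma=\one_{\{v^\downarrow>0\}}$ elsewhere. The measure $|v_{y,\tau}'|$ does not charge the set where both limits vanish \cite[Proposition 3.92]{AFP}.
\end{proof}

The next lemma is a variant of the classical fact that a measurable function has a strict approximate minimum only on a null set. It is proved by doubling the time label $\tau$.

\begin{lem}\label{lem:doubling}
Let $h:\R\to\R$ be measurable and let $r_j\downarrow0$. Then the set of $\tau$ for which
\begin{align}\label{eq:doubling}
r_j^{-1}\big|\{\tau'\,|\,|\tau'-\tau|<r_j,\ h(\tau')\leq h(\tau)\}\big|\xrightarrow[j\to\infty]{}0
\end{align}
has measure zero.
\end{lem}
\begin{proof}
Let $E$ be a bounded measurable set of such points. By symmetry in $\tau$ and $\tau'$,
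\begin{align*}
\frac1{r_j}\iint_{E\times E}\one_{\{|\tau-\tau'|<r_j\}}\d\tau'\d\tau\leq\frac2{r_j}\iint_{E\times E}\one_{\{|\tau-\tau'|<r_j,\ h(\tau')\leq h(\tau)\}}\d\tau'\d\tau.
\end{align*}
The left-hand side tends to $2|E|$. The right-hand side tends to zero by dominated convergence.
\end{proof}

\section{Fine properties of solutions}
We fix the two solutions of Theorem \ref{thm:kato}. The index $i$ is omitted in statements that apply to either of them. We write $\mathbf a:=a(x,\nabla p)$ and
\begin{align*}
w:=k\chi,\qquad g:=k(1-\chi),
\end{align*}
and we extend $\mathbf a$, $w$ and $g$ by zero outside $\Omega_T$. Note that $\mathbf a=0$ a.e.\ on $\{p=0\}$. The left-hand side of \eqref{eq:weak} equals
\begin{align}\label{eq:weak2}
\iint\mathbf a\cdot\nabla\xi+w\,(\partial_z\xi-c\,\partial_t\xi)\d x\d t,
\end{align}
so that $Lw=\nabla\cdot\mathbf a$ in $\Omega_T$.

\subsection{The transport part is a measure}
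The first lemma relies on a familiar device: forward and backward time averages produce opposite inequalities. See \cite{AL,Ot}, and \cite{Ve} for a version with exponential kernels.

\begin{lem}\label{lem:drytest}
Let $\xi\in L^q(0,T;W^{1,q}(\Omega))$ be nonnegative. Suppose that $\xi$ vanishes on $\Sigma$, a.e.\ on $\{p=0\}$, and for $t$ near $0$ and $T$. Then $\iint_{\Omega_T}F\cdot\nabla\xi\d x\d t=0$.
\end{lem}
\begin{proof}
For small $h>0$, equality holds in \eqref{eq:weak} for $\xi_{\pm h}(t):=\frac1h\int_0^h\xi(t\pm s)\d s$. Since $(1-\chi)\xi=0$ and $\iint n\,\partial_t\xi_{\pm h}\d x\d t=0$, we obtain
\begin{align*}
\iint_{\Omega_T}F\cdot\nabla\xi_{\pm h}\d x\d t
&=-\iint_{\Omega_T}n(1-\chi)\partial_t\xi_{\pm h}\d x\d t
\\
&=\mp\frac1h\iint_{\Omega_T}n(1-\chi)\,\xi(x,t\pm h)\d x\d t.
\end{align*}
The last expression is nonpositive for one choice of sign and nonnegative for the other. The claim follows as $h\to0$.
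\end{proof}

The lower bound in the next lemma is our version of the well-known subharmonicity of the pressure, compare \cite{CC,Ig}.

\begin{lem}\label{lem:BV}
The functions $w$ and $g$ belong to $BV_L$. Moreover,
\begin{align}\label{eq:lower}
Lw\geq-\kappa\otimes\mathrm dt\quad\text{in }\Omega_T,
\end{align}
and $c\,w^\downarrow(\cdot,0)=n\chi^0$ a.e.\ in $\Omega$.
\end{lem}
\begin{proof}
Let $0\leq\zeta\in C_{\rm o}^\infty(\Omega_T)$ and apply Lemma \ref{lem:drytest} to $\xi=\Theta(p/\delta)\zeta$. We have $\mathbf a\cdot\nabla p\geq0$, and $\chi=1$ a.e.\ where $\nabla\xi\neq0$. Integrating by parts on vertical lines and using $0\leq\xi\leq\zeta$, we find
\begin{align*}
\iint\Theta(p/\delta)\,\mathbf a\cdot\nabla\zeta\d x\d t\leq-\iint k\,\partial_z\xi\d x\d t\leq\iint\zeta\d\kappa\d t.
\end{align*}
Letting $\delta\to0$ gives \eqref{eq:lower} in the sense of distributions.

Put $V(y,z):=\kappa_y((-\infty,z))$. This function is integrable on $\Omega$, and \eqref{eq:lower} says that
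\begin{align}\label{eq:monotone}
\iint_{\Omega_T}(w-V)(\partial_z\zeta-c\,\partial_t\zeta)\d x\d t\geq0.
\end{align}
By mollification, \eqref{eq:monotone} holds for every bounded measurable $\zeta\geq0$ with compact support in $\Omega_T$ and with bounded weak derivatives $\partial_z\zeta$ and $\partial_t\zeta$.

Let $I,I'$ be bounded intervals with rational endpoints and let $l\in\mathbb N$. Let $E$ be the set of those $y$ for which all points $(y,z,\tau-K(y,z))$ with $(z,\tau)\in I\times I'$ have distance at least $1/l$ from the complement of $\Omega_T$. In \eqref{eq:monotone} we may take
\begin{align*}
\zeta=\one_{E'}(y)\,\zeta_1(z)\,\zeta_2(t+K(y,z)),
\end{align*}
with any measurable $E'\subset E$ and any nonnegative $\zeta_1\in C_{\rm o}^\infty(I)$ and $\zeta_2\in C_{\rm o}^\infty(I')$. It follows that $w_{y,\tau}-V(y,\cdot)$ is essentially nonincreasing on $I$ for a.e.\ $(y,\tau)\in E\times I'$. There are countably many choices of $I,I',l$. Hence, for a.e.\ $(y,\tau)$, this function is essentially nonincreasing on every interval which the characteristic spends in $\Omega_T$.

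Since $t$ is monotone along a characteristic, there are at most $m(y)$ such intervals. As $0\leq w\leq\Lambda$, the variation of $w_{y,\tau}$ on each of them is at most $\Lambda$ plus twice the increment of $V$. Adding the jumps at the endpoints, we get
\begin{align*}
|w_{y,\tau}'|(\R)\leq3\Lambda m(y)+2\kappa_y(\R).
\end{align*}
Only a bounded set of labels is involved, so $w\in BV_L$. Clearly $k\one_{\Omega_T}\in BV_L$, and hence $g\in BV_L$.

Finally, take $\xi=\eta(x)(1-|t|/\varepsilon)_+$ in \eqref{eq:weak}, with $\eta\in C_{\rm o}^\infty(\Omega)$. Letting $\varepsilon\to0$ shows that $Lw=n\chi^0\d x$ on $\Omega\times\{0\}$. As $w^\uparrow=0$ there, the last claim follows from Lemma \ref{lem:BVL}\ref{BVL1}.
\end{proof}

\subsection{Pointwise values of Sobolev functions}
Let $\lambda_i$ be the restriction of $Lw_i$ to $S_T$, and define on $S_T$ the finite measure
\begin{align*}
\mu:=|\lambda_1|+|\lambda_2|+\omega\otimes\mathrm dt.
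\end{align*}
It vanishes on negligible sets. We need to integrate functions of the pressures with respect to $\mu$. The following construction is an elementary substitute for quasicontinuous representatives.

Let $\X$ be the space of bounded, compactly supported measurable functions on $\R^{N+1}$ whose spatial gradient is in $L^q$. We say that $\phi_j\to\phi$ \emph{in} $\X$ if the supports lie in a fixed compact set, $\|\phi_j\|_\infty+\|\nabla\phi_j\|_q$ is bounded, and $\phi_j\to\phi$ in $L^1$. The gradients then converge weakly in $L^q$.

\begin{lem}\label{lem:rep}
There is a linear map $\phi\mapsto\tilde\phi$ from $\X$ to $L^\infty(\mu)$ with the following properties.
\begin{enumerate}[(i)]
\item\label{rep1} If $\phi$ is Lipschitz, then $\tilde\phi=\phi$. If $\phi_j\to\phi$ in $\X$, then $\tilde\phi_j\to\tilde\phi$ in $L^1(\mu)$.
\item\label{rep2} The map commutes with products and with composition by $\Theta$.
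\item\label{rep3} On $\partial\Omega\times(0,T)$, the function $\tilde\phi$ agrees $\omega\otimes\mathrm dt$-a.e.\ with the trace of $\phi$.
\item\label{rep4} If $\phi$ has compact support in $S_T$ and zero trace on $\Sigma$, then
\begin{align*}
\int\tilde\phi\d\lambda_i=-\iint\mathbf a_i\cdot\nabla\phi\d x\d t,\qquad i=1,2.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
We first show that $\int|\phi_j|\d\mu\to0$ for Lipschitz functions $\phi_j\to0$ in $\X$. The functions $M_j(y,t):=\sup_z|\phi_j(y,z,t)|$ are uniformly bounded. They tend to zero in $L^2$, because $M_j^2\leq2\int|\phi_j||\partial_z\phi_j|\d z$. Hence
\begin{align*}
\iint|\phi_j|\d(\kappa+\omega)\d t\leq\iint M_j(y,t)\big(\kappa_y(\R)+m(y)\big)\d y\d t\to0.
\end{align*}
By Lemma \ref{lem:BVL}\ref{BVL1}, this takes care of the part of $\mu$ on $\partial\Omega\times(0,T)$. In $\Omega_T$ we have $|\lambda_i|\leq\lambda_i+2\kappa\otimes\mathrm dt$ by \eqref{eq:lower}. Thus, for $0\leq\eta\in C_{\rm o}^\infty(\Omega_T)$,
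\begin{align*}
\int\eta|\phi_j|\d|\lambda_i|\leq-\iint\mathbf a_i\cdot\nabla(\eta|\phi_j|)\d x\d t+2\iint\eta|\phi_j|\d\kappa\d t\to0,
\end{align*}
since $\eta|\phi_j|\to0$ in $\X$. The cut-off $\eta$ can be removed because $|\lambda_i|$ is finite and the $\phi_j$ are uniformly bounded.

Consequently, all sequences of Lipschitz functions converging to $\phi$ in $\X$ have a common limit in $L^1(\mu)$, which we call $\tilde\phi$. Mollification provides such a sequence and does not increase the bounds. A diagonal argument therefore gives \ref{rep1}. Products and composition by $\Theta$ preserve convergence in $\X$, which gives \ref{rep2}. Property \ref{rep3} follows from the trace theorem, as mollifications converge strongly in $L^q(\R;W^{1,q}(\R^N))$.

In \ref{rep4} we may assume that $\partial_t\phi$ is bounded, by \ref{rep1} and a mollification in time, which preserves the zero trace on $\Sigma$. Mollifying in all variables then shows that $\int\tilde\phi\d\lambda_i=\iint w_i(\partial_z\phi-c\,\partial_t\phi)\d x\d t$. It remains to note that \eqref{eq:weak2} vanishes for $\xi=\phi$.
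\end{proof}

The constraint $p\,g=0$ is only known to hold Lebesgue almost everywhere, whereas $\lambda_i$ typically has a singular part on the free boundary. The next lemma transfers the constraint to $\mu$-almost every point.

\begin{lem}\label{lem:wet}
Let $\phi\in\X$ satisfy $\phi\leq0$ a.e.\ on $\{g>0\}$. Then $g^\downarrow=g^\uparrow=0$ holds $\mu$-a.e.\ on $\{\tilde\phi>0\}$.
\end{lem}
\begin{proof}
Replacing $\phi$ by $\Theta(l\phi)$, $l\in\mathbb N$, we may assume that $0\leq\phi\leq1$, and it suffices to consider the set $\{\tilde\phi=1\}$. Take a Borel representative of $\phi$ and average it in the planes $\{y\}\times\R^2$:
\begin{align*}
\phi^r(y,z,t):=\frac1{4r^2}\int_{-r}^r\int_{-r}^r\phi(y,z+s,t+s')\d s\d s'.
\end{align*}
Let $\phi_l$ be mollifications of $\phi$ converging a.e. Then $\phi_l^r\to\phi^r$ in $\X$, and also at every point of almost every plane. A null family of planes is negligible, so $\widetilde{\phi^r}=\phi^r$ holds $\mu$-a.e. Since $\phi^r\to\phi$ in $\X$ as $r\to0$, there is a sequence of radii along which $\phi^r\to\tilde\phi$ holds $\mu$-a.e.

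We have $\one_{\{g>0\}}\leq1-\phi$ a.e., and the change of variables from $(z,t)$ to $(z,\tau)$ is uniformly bi-Lipschitz. Hence there is a sequence $r_j\downarrow0$ with the following property. At $\mu$-a.e.\ point of $\{\tilde\phi=1\}$, with height $z$ and label $(y,\tau)$,
\begin{align}\label{eq:density}
r_j^{-2}\big|\{(z',\tau')\,|\,|z'-z|<r_j,\ |\tau'-\tau|<r_j,\ g_{y,\tau'}(z')>0\}\big|\to0.
\end{align}

Suppose that $g^\uparrow>0$ at such a point. For rational $\beta$ define the measurable function
\begin{align*}
h_\beta(y,\tau):=\inf\{s\leq\beta\,|\,g_{y,\tau}>0\text{ a.e.\ on }(s,\beta)\}.
\end{align*}
There is a rational $\beta>z$ with $h_\beta(y,\tau)\leq z$. Whenever $h_\beta(y,\tau')\leq h_\beta(y,\tau)$, we have $g_{y,\tau'}>0$ a.e.\ on $(z,\beta)$. Therefore \eqref{eq:density} implies \eqref{eq:doubling} for $h=h_\beta(y,\cdot)$.

By Lemma \ref{lem:doubling} and Fubini's theorem, the labels for which this happens for some rational $\beta$ form a null set. The points in question thus form a negligible set. The argument for $g^\downarrow$ is the same with the direction of $z$ reversed.
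\end{proof}

\subsection{The seepage face}
Let $O:=S_T\setminus\overline{\Sigma_{\varphi_2}}$. Since $\Sigma_{\varphi_1}\subset\Sigma_{\varphi_2}$, every nonnegative $\zeta\in C_{\rm o}^\infty(O)$ is admissible in \eqref{eq:weak} for both solutions. By \eqref{eq:weak2} and the Riesz representation theorem, there are nonnegative Radon measures $\Rc_i$ on $O$ such that
\begin{align}\label{eq:outflow}
-\iint\mathbf a_i\cdot\nabla\zeta\d x\d t=\int\zeta\d\lambda_i+\int\zeta\d\Rc_i
\end{align}
for all Lipschitz $\zeta$ with compact support in $O$. The measure $\Rc_i$ describes the outflow into the air, and it vanishes outside $\overline\Sigma$.

\begin{lem}\label{lem:seepage}
Let $D:=\{(x,t)\in\Sigma\cap O\,|\,x\in\partial^+\Omega,\ g_2^\downarrow(x,t)>0\}$. There is a Borel set $D'\subset D$ such that $(\Ha\otimes\mathrm dt)(D\setminus D')=0$ and $\Rc_2(D')=0$.
\end{lem}
\begin{proof}
We drop the index $2$. Let $\varrho$ be the density of the absolutely continuous part of $\Rc$ with respect to $\Ha\otimes\mathrm dt$. It suffices to show that $\varrho=0$ a.e.\ on $D$. Extend $p$ by zero outside $\Omega_T$, and put
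\begin{align*}
\theta(x,t,r):=r^{-N}\big|B_r(x)\cap\{p(\cdot,t)>0\}\big|,\qquad\theta_j:=\theta(x,t,2^{-j}).
\end{align*}

\medskip
\noindent\textbf{Step 1: The saturated set is thin at most scales.} We claim that
\begin{align}\label{eq:cesaro}
\liminf_{l\to\infty}\frac1l\sum_{j=1}^l\theta_j=0\qquad\text{a.e.\ on }D.
\end{align}
By De Giorgi's structure theorem, $D$ is covered up to a null set by countably many subsets of the form $\{(y,h(y),t)\,|\,(y,t)\in M\}$. Here $M$ is a bounded Borel set, $h$ is a Lipschitz function of class $C^1$, and $\nu$ is the upward normal of the graph of $h$ at the points concerned. Fix one such subset and define
\begin{align*}
\alpha_r(y,t):=\frac1r\int_0^r\one_{\{g=0\}}(y,h(y)-s,t)\d s.
\end{align*}

The characteristic through $(y,h(y),t)$ consists of the points $(y,h(y)-s,t+\epsilon(y,s))$, where $\epsilon(y,s)$ is independent of $t$ and $|\epsilon(y,s)|\leq C|s|$. For a.e.\ $(y,t)\in M$, the function $g$ is positive at these points for a.e.\ small $s>0$, because $g^\downarrow>0$. Shifting the variable $t$, we find
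\begin{align*}
\int_M\alpha_r\d y\d t&\leq\int_M\frac1r\int_0^r\one_{\{g=0\}}\big(y,h(y)-s,t+\epsilon(y,s)\big)\d s\d y\d t
\\
&\quad+\int\sup_{|\epsilon|\leq Cr}\big|M_y\setminus(M_y+\epsilon)\big|\d y,
\end{align*}
where $M_y$ is the section of $M$. Both terms tend to zero as $r\to 0$ by dominated convergence.

Let $(y,t)\in M$ and $x=(y,h(y))$. The blow-up of $\Omega$ at $x$ is the half-space below the tangent plane of the graph. Thus the part of $\Omega\cap B_r(x)$ above the graph has measure $o(r^N)$. Since $g=0$ a.e.\ on $\{p>0\}$, it follows that
\begin{align*}
\theta(x,t,r)\leq o(1)+C\,(\mathcal M_r\alpha_{Cr})(y,t),
\end{align*}
where the term $o(1)$ is bounded and $\mathcal M_r$ denotes averaging in $y$ over balls of radius $r$. Furthermore,
\begin{align*}
\int_M\mathcal M_r\alpha_{Cr}\d y\d t\leq\int_M\alpha_{Cr}\d y\d t+\|\mathcal M_r\one_M-\one_M\|_{L^1}\to0.
\end{align*}
Hence $\theta_j\to0$ in $L^1(M)$, and Fatou's lemma gives \eqref{eq:cesaro}.

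\medskip
\noindent\textbf{Step 2: Two estimates at a fixed time.} Cover $\Sigma\cap O$ by countably many sets $U\times I\subset O$, where $I$ is an open interval and $U$ is an open ball with $U\cap\partial\Omega\subset\Gamma$. For a.e.\ $t\in I$, the trace of $p(\cdot,t)$ vanishes on $U\cap\partial\Omega$, so $p(\cdot,t)\in W^{1,q}(U)$.

Let $\eta\in C^1_{\rm o}(U)$ and $\psi\in C^1_{\rm o}(I)$ be nonnegative. Lemma \ref{lem:drytest} with $\xi=\psi\eta^qp$ shows that $\int_\Omega F\cdot\nabla(\eta^qp)\d x=0$ for a.e.\ $t\in I$. By \eqref{cond:growth} and Young's inequality,
\begin{align}\label{eq:cacc}
\int\eta^q|\nabla p|^q\d x\leq C\int_{\{p>0\}}\eta^q+|\nabla\eta|^qp^q\d x.
\end{align}

Next, let $\kappa^*:=\kappa+\Lambda\,\omega|_{\partial^-\Omega}$. On $\partial^+\Omega\times(0,T)$ we have $w^\uparrow=0$. Hence \eqref{eq:lower} and Lemma \ref{lem:BVL}\ref{BVL1} give $-\lambda\leq\kappa^*\otimes\mathrm dt$. Taking $\zeta=\psi\eta$ in \eqref{eq:outflow}, we get for a.e.\ $t\in I$
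\begin{align}\label{eq:rho}
\int\eta\,\varrho(\cdot,t)\d\Ha\leq\int|\mathbf a||\nabla\eta|\d x+\int\eta\d\kappa^*.
\end{align}
By separability, the exceptional sets of times in \eqref{eq:cacc} and \eqref{eq:rho} can be chosen independently of $\eta$.

\medskip
\noindent\textbf{Step 3: Decay of the energy.} Fix a point $(x,t)\in D$ at which \eqref{eq:cesaro} holds and whose time is not exceptional. For large $j$ put $r=2^{-j}$ and
\begin{align*}
Z_j:=\theta_j+r^{-N}\int_{B_r(x)}|\nabla p(\cdot,t)|^q\d x.
\end{align*}
The function $p(\cdot,t)$ vanishes on $B_r(x)\setminus\Omega$, which is a fixed fraction of the ball. H\"older's inequality and the Sobolev--Poincar\'e inequality with exponent $qN/(N-1)$ give
\begin{align*}
r^{-N-q}\int_{B_r(x)}p^q\d x\leq C\theta_j^{1/N}Z_j.
\end{align*}
Together with \eqref{eq:cacc} and $\theta_{j+1}\leq2^N\theta_j$, this yields
\begin{align*}
Z_{j+1}\leq C\theta_j^{1/N}(Z_j+1).
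\end{align*}

Suppose that $\liminf Z_j>0$. Then $Z_{j+1}\leq C'\theta_j^{1/N}Z_j$ for some $C'$ and all $j\geq j_0$. By the inequality between the geometric and the arithmetic mean,
\begin{align*}
Z_{j_0+l}\leq Z_{j_0}\Big[C'\Big(\frac1l\sum_{j=j_0}^{j_0+l-1}\theta_j\Big)^{1/N}\Big]^l.
\end{align*}
By \eqref{eq:cesaro}, the right-hand side tends to zero along a subsequence, which is a contradiction. Hence $\liminf Z_j=0$.

\medskip
\noindent\textbf{Step 4: Conclusion.} We have $|\mathbf a|\leq C(\one_{\{p>0\}}+|\nabla p|^{q-1})$. With $r=2^{-j}$ and a standard cut-off function, \eqref{eq:rho} gives
\begin{align*}
r^{1-N}\int_{B_{r/2}(x)}\varrho(\cdot,t)\d\Ha\leq C\big(Z_j+Z_j^{1-1/q}\big)+r^{1-N}\kappa^*(B_r(x)).
\end{align*}
Since $\kappa^*(\partial^+\Omega)=0$, the last term tends to zero for $\Ha$-a.e.\ $x\in\partial^+\Omega$, see \cite[Theorem 2.56]{AFP}. For a.e.\ $(x,t)$, the left-hand side tends to a positive multiple of $\varrho(x,t)$. By Step 3, $\varrho=0$ a.e.\ on $D$.
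\end{proof}

\section{Proof of the comparison principle}\label{sec:proof}
We now combine the chain rule of Lemma \ref{lem:BVL} with a Kato inequality for measures, in the spirit of Brezis and Ponce \cite{BrP}. On the set where the two pressures agree we need to choose the multiplier freely. For this we insert an auxiliary function in the truncation, a device used by Blanchard and Porretta \cite{BlP}.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:kato}.}
Set
\begin{align*}
f:=w_1-w_2=g_2-g_1,\qquad\lambda:=\lambda_1-\lambda_2.
\end{align*}
Let $\pi\in\X$ be an extension of the function $p_1-p_2$ truncated at the levels $\pm1$. We first consider a nonnegative Lipschitz function $\xi$ with compact support in $S_T$, and abbreviate
\begin{align*}
\mathcal E(\xi):=\iint_{\{p_1>p_2\}}(\mathbf a_1-\mathbf a_2)\cdot\nabla\xi\d x\d t.
\end{align*}

\medskip
\noindent\textbf{Step 1: The elliptic part.} Let $\zeta\in C_{\rm o}^\infty(O)$ take values in $[0,1]$. For $0<\delta<1$ define
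\begin{align*}
\sigma_\delta:=\Theta(\zeta+\pi/\delta).
\end{align*}
On $\Sigma_{\varphi_2}$ we have $\zeta=0$ and $\pi\leq0$. On the rest of $\Sigma$ both pressures vanish, so $\pi=0$. Hence $\sigma_\delta-\zeta$ has zero trace on $\Sigma$. We apply Lemma \ref{lem:rep}\ref{rep4} to $(\sigma_\delta-\zeta)\xi$ and \eqref{eq:outflow} to $\zeta\xi$. Since $\Rc_1\geq0$, this gives
\begin{align}\label{eq:step1}
\int\Theta(\zeta+\tilde\pi/\delta)\,\xi\d\lambda\leq-\iint(\mathbf a_1-\mathbf a_2)\cdot\nabla(\sigma_\delta\xi)\d x\d t+\int\zeta\xi\d\Rc_2.
\end{align}

On $\Omega_T\cap\{0<\sigma_\delta<1\}$ we have $|p_1-p_2|<\delta$ and $\nabla\sigma_\delta=\nabla\zeta+\delta^{-1}\nabla(p_1-p_2)$. Elsewhere in $\Omega_T$, $\nabla\sigma_\delta=0$ a.e. Also, $\mathbf a_1=\mathbf a_2$ a.e.\ on $\{p_1=p_2\}$. By monotonicity,
\begin{align*}
-\iint\xi\,(\mathbf a_1-\mathbf a_2)\cdot\nabla\sigma_\delta\d x\d t\leq\iint_{\{0<|p_1-p_2|<\delta\}}\xi\,|\mathbf a_1-\mathbf a_2||\nabla\zeta|\d x\d t\xrightarrow[\delta\to0]{}0.
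\end{align*}
The other terms in \eqref{eq:step1} converge by dominated convergence, and we arrive at
\begin{align}\label{eq:katomeasure}
\int\big(\one_{\{\tilde\pi>0\}}+\zeta\one_{\{\tilde\pi=0\}}\big)\xi\d\lambda\leq-\mathcal E(\xi)+\int\zeta\xi\d\Rc_2.
\end{align}

No derivative of $\zeta$ appears in \eqref{eq:katomeasure}. By approximation in $L^1(\mu+\Rc_2)$ and exhaustion of $O$ by compact sets, the inequality holds for every Borel function $\zeta:S_T\to[0,1]$ which vanishes outside $O$.

\medskip
\noindent\textbf{Step 2: The transport part.} By Lemma \ref{lem:BVL}\ref{BVL2}, $L(f_+)=\gamma\lambda$ on $S_T$. With $D'$ as in Lemma \ref{lem:seepage}, we choose
\begin{align*}
\zeta:=\gamma\ \text{ on }(S_T\setminus\overline\Sigma)\cup D',\qquad\zeta:=0\ \text{ elsewhere}.
\end{align*}
The last integral in \eqref{eq:katomeasure} then vanishes. We claim that, as measures on $S_T$,
\begin{align}\label{eq:claim}
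L(f_+)\leq\big(\one_{\{\tilde\pi>0\}}+\zeta\one_{\{\tilde\pi=0\}}\big)\lambda.
\end{align}

Since $\pi\leq0$ a.e.\ on $\{g_1>0\}$, Lemma \ref{lem:wet} gives $g_1^\downarrow=g_1^\uparrow=0$ at $\mu$-a.e.\ point of $\{\tilde\pi>0\}$. There we have $f^\downarrow,f^\uparrow\geq0$, and so $\gamma=1$ holds $|\lambda|$-a.e.\ on this set. Applying the lemma to $-\pi$ and $g_2$, we see likewise that $\gamma=0$ holds $|\lambda|$-a.e.\ on $\{\tilde\pi<0\}$. Thus the two sides of \eqref{eq:claim} agree, except possibly on $\{\tilde\pi=0\}\cap(\overline\Sigma\setminus D')$, where the right-hand side is zero. It remains to check that $L(f_+)\leq0$ on $(S_T\cap\overline\Sigma)\setminus D'$.

On this set, Lemma \ref{lem:BVL}\ref{BVL1} and the inequality $f\leq g_2$ show that
\begin{align*}
L(f_+)=\big((f^\downarrow)_+-(f^\uparrow)_+\big)\,\omega\otimes\mathrm dt\leq g_2^\downarrow\,\omega\otimes\mathrm dt.
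\end{align*}
By \eqref{cond:null}, $\omega\otimes\mathrm dt$-almost every point $(x,t)$ of the set falls into one of the following cases.
\begin{enumerate}[(a)]
\item $(x,t)\in\Sigma_{\varphi_2}$. Here the trace of $p_2$ is positive. Lemmas \ref{lem:rep}\ref{rep3} and \ref{lem:wet}, applied to an extension of $\Theta(p_2)$, give $g_2^\downarrow=0$ almost everywhere.
\item $x\in\partial^-\Omega$. Just below such a point the characteristic lies outside $\Omega_T$, so $g_2^\downarrow=0$.
\item $x\in\partial^+\Omega$ and $(x,t)\in(\Sigma\cap O)\setminus D$. Then $g_2^\downarrow=0$ by the definition of $D$.
\end{enumerate}
This proves \eqref{eq:claim}. Together with \eqref{eq:katomeasure}, it yields
\begin{align}\label{eq:almost}
\int_{S_T}\xi\d L(f_+)\leq-\mathcal E(\xi).
\end{align}

\medskip
\noindent\textbf{Step 3: The initial values.} Let $\xi$ be as in the theorem, extended to a nonnegative Lipschitz function with compact support in $\{t<T\}$. No time derivative of $\xi$ occurs in \eqref{eq:almost}. Using a cut-off in time and dominated convergence, we see that \eqref{eq:almost} also holds for this $\xi$.

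On $\{t=0\}$ we have $f^\uparrow=0$. By Lemmas \ref{lem:BVL}\ref{BVL1} and \ref{lem:BV}, the restriction of $L(f_+)$ to this hyperplane is $n(\chi_1^0-\chi_2^0)_+\one_\Omega\d x$. Therefore
\begin{align*}
\iint f_+(\partial_z\xi-c\,\partial_t\xi)\d x\d t=\int_{\R^{N+1}}\xi\d L(f_+)\leq-\mathcal E(\xi)+\int_\Omega n(\chi_1^0-\chi_2^0)_+\,\xi(\cdot,0)\d x.
\end{align*}
Since $f_+=k(\chi_1-\chi_2)_+$ and $ck=n$, this is \eqref{eq:kato}, in view of \eqref{eq:fluxdiff}.
\qed

\section{Uniqueness for the steady problem}
In this section we return to the original coordinates. As in \cite{CC,CL}, we compare two solutions with their minimum. We then use a convexity argument, a form of Rayleigh's monotonicity principle for conductors. No unique continuation property is needed.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:steady}.}
Let $(p_1,\chi_1)$ and $(p_2,\chi_2)$ be steady solutions. We introduce the heads $u_i:=p_i+z$ and $u_\wedge:=p_\wedge+z$, and the function
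\begin{align*}
v:=u_1-u_\wedge=(p_1-p_2)_+,
\end{align*}
which vanishes on $\Gamma$. By homogeneity and \eqref{cond:growth},
\begin{align}\label{eq:euler}
A(x,\xi)\cdot\xi=qW(x,\xi)\geq\Lambda^{-1}|\xi|^q.
\end{align}

\medskip
\noindent\textbf{Step 1: The fluxes agree.} A steady solution $(p,\chi)$ is a solution in the sense of Definition \ref{def:sol} with $\chi^0=\chi$. Theorem \ref{thm:kato} thus gives $\int_\Omega(F_1-F_\wedge)\cdot\nabla\xi\d x\leq0$ for all nonnegative Lipschitz functions $\xi$ on $\overline\Omega$. Adding a constant to $\xi$ does not change the integral, so the sign condition can be dropped. By density,
\begin{align}\label{eq:sameflux}
\int_\Omega(F_1-F_\wedge)\cdot\nabla\xi\d x=0\qquad\text{for all }\xi\in W^{1,q}(\Omega).
\end{align}

By \eqref{eq:steady} we have $\int_\Omega F_1\cdot\nabla v\d x=0$. Using \eqref{eq:sameflux} first with $\xi=v$ and then with $\xi=u_1$, we find
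\begin{align*}
\int_\Omega F_\wedge\cdot\nabla v\d x=0,\qquad\int_\Omega F_1\cdot\nabla u_1\d x=\int_\Omega F_\wedge\cdot\nabla u_\wedge\d x.
\end{align*}
In view of \eqref{eq:euler}, these identities imply
\begin{align*}
0&=\int_\Omega(\chi_1-\chi_\wedge)W(x,\nabla u_1)\d x
\\
&\quad+\int_\Omega\chi_\wedge\big[W(x,\nabla u_1)-W(x,\nabla u_\wedge)-A(x,\nabla u_\wedge)\cdot(\nabla u_1-\nabla u_\wedge)\big]\d x.
\end{align*}

Both integrands are nonnegative, so both vanish. Hence $\nabla u_1=0$ a.e.\ on $\{\chi_1>\chi_\wedge\}$ and, by strict convexity, $\nabla u_1=\nabla u_\wedge$ a.e.\ on $\{\chi_\wedge>0\}$. As $A(x,0)=0$, it follows that $F_1=F_\wedge$. Exchanging the two solutions, we conclude that
\begin{align}\label{eq:equalflux}
F_1=F_\wedge=F_2\quad\text{a.e.\ in }\Omega,\qquad\nabla p_1=\nabla p_2\quad\text{a.e.\ on }\{\chi_\wedge>0\}.
\end{align}

\medskip
\noindent\textbf{Step 2: The water is at rest where the pressures differ.} By \eqref{eq:equalflux}, $\nabla v=0$ a.e.\ on $\{\chi_\wedge>0\}$ and $F_1=0$ a.e.\ on $\{\chi_\wedge=0\}$. Thus $F_1\cdot\nabla v=0$ a.e. The function $\Theta(v)\arctan u_1$ vanishes on $\Gamma$, so \eqref{eq:steady} gives
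\begin{align*}
\int_\Omega\frac{\Theta(v)}{1+u_1^2}\,F_1\cdot\nabla u_1\d x=0.
\end{align*}
On $\{v>0\}$ we have $\chi_1=1$. By \eqref{eq:euler}, $\nabla u_1=0$ a.e.\ on this set.

\medskip
\noindent\textbf{Step 3: Identification of the pools.} By \eqref{eq:equalflux}, $p_1-p_2$ is locally constant on the open set $\{p_\wedge>0\}$. Let $P$ be a component of $\{p_1>0\}$ in $\Omega$. The set $P\cap\{v=0\}$ is closed in $P$. It is also open, since it is contained in $\{p_\wedge>0\}$. Hence either $v=0$ on $P$ or $v>0$ on $P$.

In the second case $u_1$ is constant on $P$ by Step 2. Moreover, every point of $\Gamma_\varphi$ has a neighborhood $U$ such that $U\cap\Omega$ is connected and $p_\wedge>0$ on $U\cap\Omega$. There $p_1-p_2$ is constant, and the constant is zero by the boundary condition. So $\overline P$ does not meet $\Gamma_\varphi$, and $P$ is a pool.

We have shown that $\{p_1>p_2\}$ is a union of pools of the first solution. By symmetry, $p_1=p_2$ outside the pools of the two solutions. Where the common pressure is positive, $\chi_1=\chi_2=1$. Where it vanishes, $F_i=\chi_iA(x,e)$ a.e., and \eqref{eq:equalflux} gives $\chi_1=\chi_2$.
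\qed

\end{document}
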